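# Conditional Coverage after Pre-Tests of Inequality Restrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estimates are often reported only when a specification test does not reject. For correctly specified models, this screening is known not to lower the coverage of conventional confidence sets if the test has a symmetric convex acceptance region. Tests of moment inequalities, signs and shape restrictions are not symmetric. We solve the problem for confidence intervals and all convex acceptance regions in the Gaussian limit experiment. For any interval and any probability of passing, the least favorable pre-test is a single one-sided test. Consequently, nominal coverage is guaranteed if and only if the interval is symmetric and the pre-test is passed with probability at least one half. We also prove that Wald regions of every dimension keep their coverage when that probability is at least 7/8, which includes all convex pre-tests at the 10% level. Neither guarantee restricts the number of inequalities, their slackness, or their correlation with the estimator.

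**Keywords:** Pre-testing, moment inequalities, conditional coverage, Gaussian correlation inequality.

**JEL classification:** C12, C26, C52.

## 1. Introduction

Many identifying assumptions can be confronted with the data, and estimates tend to be reported only for models that survive this check. The coverage relevant to a reader is then the probability that the confidence set contains the parameter *given that the test was passed* (hereafter *conditional coverage*). The distortions caused by such screening are documented in Leeb and Pötscher (2005), Guggenberger (2010) and Roth (2022), among others.

For correctly specified models, de Chaisemartin and D'Haultfœuille (2024) obtain a reassuring result. Using the Gaussian correlation inequality of Royen (2014), they show that conventional confidence sets remain valid after a pre-test whose acceptance region is convex and symmetric about the mean of the test statistics. This covers the usual tests of equality restrictions. However, the testable content of many models consists of inequalities. The acceptance region is then often convex but not symmetric, and its position relative to the mean depends on unknown slackness. A single one-sided test can be handled by direct calculation. To our knowledge, the question has remained open for systems of inequalities.

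Our first contribution answers it for confidence intervals. We derive the exact worst-case conditional coverage of any interval, given the probability of passing and a bound on the correlation between the estimator and the test statistics. One inequality is always as harmful as any number of them. It follows that the usual two-sided interval survives every convex pre-test that is passed at least half of the time. Both the symmetry of the interval and the threshold one half are necessary.

Our second contribution concerns vectors of parameters. We prove that Wald regions survive every convex pre-test passed with probability at least 7/8, in any dimension. The reduction used for intervals is unavailable here, and the proof relies instead on isoperimetry on the sphere. We do not claim that 7/8 is the best constant. For general symmetric convex regions we obtain only an approximate guarantee.

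Several earlier inequalities are close to ours. Khatri (1967) and Šidák (1967) treat a symmetric slab and a symmetric convex set. Szarek and Werner (1999) allow an asymmetric convex set, provided the slab is repositioned to match its Gaussian centroid. Nakamura and Tsuji (2025) extend Royen's theorem to convex sets with a common Gaussian centroid. Passing a one-sided test moves the centroid while the reported interval stays where it is, so these results do not apply. Our proof for intervals borrows from Szarek and Werner the idea of using Ehrhard's (1983) inequality to compare a convex set with a half-space.

Cordero-Erausquin (2002) shows that a centered ball is positively correlated with any convex set containing the origin. This covers Wald regions when the pre-test depends only on the reported estimates, whereas we allow it to use other statistics. The threshold one half also appears in Fogarty (2026), who studies one-sided inference with conservative covariance estimates. Finally, Lee, Sun, Sun and Taylor (2016) construct new intervals that are exact given a polyhedral selection event. We ask when no adjustment is needed.

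Section 2 presents two examples. Section 3 treats intervals and Section 4 treats joint regions. Section 5 compares the bounds numerically, and Section 6 concludes. Additional results and all proofs are in the appendices.

## 2. Introductory examples

### 2.1 First leading example: Instrument validity

Let $Y$ be an outcome, $D$ a binary treatment and $Z$ a binary instrument. The assumptions that identify the local average treatment effect imply, for every set $B$,

$$P(Y\in B,D=1\mid Z=0)\le P(Y\in B,D=1\mid Z=1),$$

$$P(Y\in B,D=0\mid Z=1)\le P(Y\in B,D=0\mid Z=0);$$

see Kitagawa (2015). A researcher chooses finitely many sets $B$ and collects the studentized violations in a vector $W$. She reports the usual 95% interval only if $\max_jW_j$ does not exceed the least favorable critical value.

Her estimator is correlated with $W$. Passing the test therefore shifts its distribution, so it is conditionally biased even when the instrument is valid. Passing also reduces its dispersion. It is not evident which effect prevails.

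### 2.2 Second leading example: Slutsky negativity

A researcher estimates a demand system and tests whether the Slutsky matrix is negative semidefinite. The test is passed if the estimated matrix lies within a given Mahalanobis distance of the negative semidefinite cone. She then reports a Wald ellipsoid for the income elasticities.

The acceptance region is the sum of a cone and an ellipsoid, so it is convex and asymmetric. Here the reported parameter is a vector, and the test uses estimates other than the reported ones.

## 3. Least Favorable Pre-Tests

We work in the Gaussian limit experiment; Appendix A.1 gives a uniform asymptotic version. Let $X\in\mathbb R^d$ be the standardized estimation error and let $W$ collect the statistics used by the pre-test. Write $\Phi$ and $\varphi$ for the standard normal distribution function and density.

**Assumption 1.** *The vector $(X,W)$ is jointly normal and $X\sim N(0,I_d)$. The pre-test is passed on the event $E=\{W\in C\}$, where $C$ is closed and convex, and $\pi\equiv P(E)>0$.*

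The mean of $W$ is unrestricted and its covariance may be singular. Several convex pre-tests count as one, since an intersection of convex sets is convex. If the tested restrictions hold and the pre-test has level $\beta$, then $\pi\ge1-\beta$.

In this section $d=1$. A confidence interval covers the parameter when $X\in J$, where $J$ is a possibly unbounded interval. Let $\alpha=P(X\notin J)\in(0,1)$. The usual two-sided interval corresponds to $J=[-c,c]$, and an estimator with standardized bias $b$ to $J=[-c-b,c-b]$.

The multiple correlation of $X$ with $W$ is $(1-\operatorname{Var}(X\mid W))^{1/2}$. For $|\rho|\le1$, let $(X,V_\rho)$ be standard bivariate normal with correlation $\rho$.

**Theorem 1.** *Suppose Assumption 1 holds, $d=1$, and the multiple correlation is at most $R\in[0,1]$. Then*

$$P(X\notin J,\ E)\ \le\ \max_{|\rho|\le R}P\big(X\notin J,\ V_\rho\le\Phi^{-1}(\pi)\big).\tag{1}$$

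*The bound is attained by a pre-test with a single inequality.*

Theorem 1 replaces an optimization over all dimensions, means, covariances and convex sets by an optimization over one number. The next result determines when no correction is needed.

**Theorem 2.** *Let $d=1$ and fix $J$, $\pi\in(0,1)$ and $R\in(0,1]$. The following are equivalent:*

1. *$P(X\in J\mid E)\ge1-\alpha$ for every pre-test satisfying Assumption 1 with passing probability $\pi$ and multiple correlation at most $R$.*
2. *$J$ is symmetric about zero, up to its endpoints, and $\pi\ge1/2$.*

*Moreover, for symmetric $J$ and $R=1$, the largest possible value of $P(X\notin J\mid E)$ is $\alpha$ if $\pi\ge1/2$, and $\min\{1,\alpha/(2\pi)\}$ if $\pi<1/2$.*

Theorem 2 does not require the tested restrictions to be true. If they fail but the estimator remains centered, the two-sided interval is valid as long as the power of the pre-test is at most one half.

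### 3.1 Instrument validity example continued

The set $\{w:\max_jw_j\le c'\}$ is closed and convex. With a valid instrument and a pre-test of level at most 50%, Theorem 2 shows that the 95% interval has conditional coverage of at least 95%. The reduction in dispersion always compensates for the conditional bias, whichever inequalities bind. One-sided intervals have no such guarantee, and their worst-case coverage is given by (1).

## 4. Joint Confidence Regions

A Wald region covers the parameter when $\|X\|\le r$. Anderson–Rubin regions have a coverage event of the same form.

**Theorem 3.** *Suppose Assumption 1 holds and $\pi\ge7/8$. Then, for every $d\ge1$ and $r>0$,*

$$P(\|X\|\le r\mid E)\ \ge\ P(\|X\|\le r).$$

The difficulty is that the probability of passing given $X=x$ may increase as $x$ moves away from the origin. It may do so even after averaging over $x$ and $-x$. The proof shows that such an increase requires directions in which the test is very likely to reject. By isoperimetry, the set of these directions has a large boundary. The loss of passing probability near that boundary outweighs the increase.

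Theorem 2 also yields a guarantee for simultaneous intervals with Šidák critical values.

**Proposition 1.** *Let $(T_1,\dots,T_d,W)$ be jointly normal, with each $T_j\sim N(0,1)$ and arbitrary correlations. Let $E$ and $\pi$ be as in Assumption 1, and put $p_j=P(|T_j|\le c_j)$. If $\pi\prod_jp_j\ge1/2$, then*

$$P(|T_j|\le c_j\text{ for all }j\mid E)\ge\prod_jp_j.$$

For other regions, such as sup-$t$ bands, we have a weaker bound.

**Proposition 2.** *Suppose Assumption 1 holds. Let $K=-K$ be closed and convex, with $\alpha=P(X\notin K)$. Then $P(X\notin K\mid E)\le\alpha(1+\pi)/(2\pi)$.*

### 4.1 Slutsky negativity example continued

If negativity holds and is tested at a level of at most 12.5%, Theorem 3 applies. The Wald ellipsoid needs no adjustment, whatever the number of goods and the rank of the true Slutsky matrix.

## 5. Numerical Illustration

Table 1 evaluates the guarantees for $\alpha=0.05$. The second column gives the elementary bound $1-\alpha/\pi$, which cannot be improved without a restriction on the acceptance region.

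**Table 1.** Guaranteed conditional coverage of nominal 95% sets, in percent.

| $\pi$ | Arbitrary pre-test | Convex pre-test, two-sided interval (sharp) | Convex pre-test, Wald region | Convex pre-test, any symmetric convex region |
|---|---|---|---|---|
| 0.95 | 94.74 | 95.00 | 95.00 | 94.87 |
| 0.90 | 94.44 | 95.00 | 95.00 | 94.72 |
| 0.75 | 93.33 | 95.00 | 94.17 | 94.17 |
| 0.50 | 90.00 | 95.00 | 92.50 | 92.50 |
| 0.25 | 80.00 | 90.00 | 87.50 | 87.50 |

For instance, a researcher may require a correctly specified model to pass ten convex pre-tests, each at the 5% level. Then $\pi\ge1/2$, and her two-sided interval keeps its nominal coverage.

## 6. Discussion

For two-sided intervals, the symmetry of a pre-test can be replaced by the requirement that it be passed at least half of the time. For Wald regions, symmetry can be dropped at all conventional test levels. These guarantees concern centered estimators. They offer no protection against a bias that the pre-test fails to detect, although Theorem 1 gives the worst case for any specified bias.

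Convexity cannot simply be dropped. Appendix A.2 shows that moment selection, which makes the acceptance region nonconvex, can produce conditional undercoverage.

Two questions remain open. We do not know whether Theorem 3 holds for $1/2\le\pi<7/8$. Nor do we know whether nominal coverage is preserved for every symmetric convex region when $\pi\ge1/2$.

## Appendix A. Additional Results

### A.1 Uniform asymptotic validity

Let $\mathcal P$ be a class of data distributions, $X_n$ the studentized estimation error, $W_n$ the test statistics, and $E_n$ the event of passing.

**Assumption 2.** *For each $n$ and $P\in\mathcal P$, there are a normal vector $(X,W)$ with $X\sim N(0,I_d)$ and a nonrandom closed convex set $C$, all possibly depending on $(n,P)$, such that uniformly over $\mathcal P$:*

1. *$\sup_A|P((X_n,W_n)\in A)-\Pr((X,W)\in A)|\to0$, where $A$ ranges over closed convex sets;*
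2. *the symmetric difference of $E_n$ and $\{W_n\in C\}$ has probability tending to zero.*

The second condition accommodates estimated covariances and critical values.

**Proposition 3.** *Suppose Assumption 2 holds, and let $r^2$ be the $1-\alpha$ quantile of $\chi^2_d$. Suppose $\liminf_n\inf_PP(E_n)$ is at least $1/2$ if $d=1$, and exceeds $7/8$ if $d\ge2$. Then*

$$\liminf_n\inf_{P\in\mathcal P}P(\|X_n\|\le r\mid E_n)\ge1-\alpha.$$

### A.2 Moment selection

Consider the following version of the test of Andrews and Soares (2010). The statistics $W_1,W_2$ are independent normal with unit variances, and the null hypothesis is that both means are nonpositive. The test is passed if $\max_jW_j\le\hat c$, where

$$\hat c=\begin{cases}\Phi^{-1}(\sqrt{1-\beta})&\text{if }\min_jW_j\ge-\kappa,\\ \Phi^{-1}(1-\beta)&\text{otherwise.}\end{cases}$$

**Proposition 4.** *Fix $\alpha,\beta\in(0,1)$. For all sufficiently large $\kappa$, there is a null distribution under which this test is passed with probability above $1-\beta$, and the usual two-sided interval for the mean of $W_2$ has conditional coverage below $1-\alpha$.*

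## Appendix B. Proofs of the main results

Let $\gamma_k$ be the standard Gaussian measure on $\mathbb R^k$. We use three published inequalities.

* **Ehrhard (1983).** For closed convex $A,B\subseteq\mathbb R^k$ with measures in $(0,1)$ and $\lambda\in[0,1]$,
$$\Phi^{-1}(\gamma_k(\lambda A+(1-\lambda)B))\ge\lambda\Phi^{-1}(\gamma_k(A))+(1-\lambda)\Phi^{-1}(\gamma_k(B)).$$
* **Spherical isoperimetry** (Lévy and Schmidt; see Burago and Zalgaller, 1988). Among smoothly bounded subsets of a sphere with a given measure, a cap has the smallest boundary measure.
* **Royen (2014).** For closed convex $A=-A$ and $B=-B$, we have $\gamma_k(A\cap B)\ge\gamma_k(A)\gamma_k(B)$. This is used only for Proposition 2.

All bounds are immediate if $\pi=1$, so we assume $\pi<1$.

### B.1 A preliminary reduction

In proving (1) and Theorem 3, we may assume that $\operatorname{Var}(X\mid W)$ is nonsingular. Otherwise, take an independent $U\sim N(0,I_d)$ and replace $X$ by

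$$X_\varepsilon=\sqrt{1-\varepsilon^2}\,X+\varepsilon U.$$

This leaves $E$ and the law of $X$ unchanged, does not increase the multiple correlation, and gives $\operatorname{Var}(X_\varepsilon\mid W)\succeq\varepsilon^2I_d$. The probabilities in question converge as $\varepsilon\to0$, because intervals and balls have null boundaries.

**Lemma 1.** *If $\operatorname{Var}(X\mid W)$ is nonsingular, then $P(E\mid X=x)=\Phi(h(x))$ for a smooth concave function $h:\mathbb R^d\to\mathbb R$. If $d=1$ and the multiple correlation equals $R_0$, then $|h'|\le R_0/\sqrt{1-R_0^2}$.*

*Proof.* Write $W=\nu+BX+L\xi$, where $\xi\sim N(0,I_k)$ is independent of $X$ and $L$ has full column rank. If $v'L=0$, then $v'BX$ is a function of $W$, and nonsingularity forces $v'B=0$. Hence $B=LM$ for some matrix $M$.

With the closed convex set $G=\{z:\nu+Lz\in C\}$, we obtain

$$P(E\mid X=x)=\gamma_k(G-Mx).$$

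Since $0<\pi<1$, neither $G$ nor its complement is Lebesgue null. This function therefore takes values in $(0,1)$. It is smooth because it is a Gaussian convolution composed with a linear map. Ehrhard's inequality, applied to translates of $G$, shows that $h(x)=\Phi^{-1}(\gamma_k(G-Mx))$ is concave.

Now let $d=1$. The Neyman–Pearson lemma gives

$$\gamma_k(A-v)\le\Phi\big(\Phi^{-1}(\gamma_k(A))+\|v\|\big)$$

for every Borel set $A$, so $|h'|\le\|M\|$. Observing $W$ is equivalent to observing $MX+\xi$. Thus $1-R_0^2=(1+\|M\|^2)^{-1}$, which gives the bound. ∎

### B.2 Proof of Theorem 1

Suppose first that $J$ has finite endpoints $l<u$. Let $\ell$ be the affine function that agrees with $h$ at $l$ and $u$, and let $b$ be its slope. By concavity, $h\ge\ell$ on $J$ and $h\le\ell$ outside $J$. Choose $\delta$ such that $\mathbb E\,\Phi(\ell(X)+\delta)=\pi$. We claim that

$$\mathbb E[\Phi(h(X))\mathbf 1\{X\notin J\}]\le\mathbb E[\Phi(\ell(X)+\delta)\mathbf 1\{X\notin J\}].\tag{2}$$

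If $\delta\ge0$, this follows from $h\le\ell+\delta$ outside $J$. If $\delta<0$, then $h\ge\ell+\delta$ on $J$, and (2) follows because $\Phi(h(X))$ and $\Phi(\ell(X)+\delta)$ both have expectation $\pi$.

Take $\eta\sim N(0,1)$ independent of $X$ and put $V=(\eta-bX)/\sqrt{1+b^2}$. Then $\Phi(\ell(X)+\delta)$ is the conditional probability, given $X$, of an event $\{V\le v\}$. Its unconditional probability is $\pi$, so $v=\Phi^{-1}(\pi)$. By Lemma 1, the correlation $-b/\sqrt{1+b^2}$ of $V$ with $X$ is at most $R$ in absolute value. This proves (1).

For unbounded $J$, apply the result to $J\cap[-N,N]$. Each side of (1) changes by at most $2\Phi(-N)$, so we can let $N\to\infty$. The maximum in (1) exists by continuity in $\rho$. It is attained by $W=V_\rho$ and $C=(-\infty,\Phi^{-1}(\pi)]$ at a maximizer $\rho$. ∎

### B.3 Proof of Theorem 2

Put $v=\Phi^{-1}(\pi)$. For $|\rho|<1$, define

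$$g_\rho(x)=\Phi\left(\frac{v-\rho x}{\sqrt{1-\rho^2}}\right),\qquad Q(\rho)=\mathbb E[g_\rho(X)\mathbf 1\{X\notin J\}].$$

Thus $Q(\rho)$ is the probability on the right of (1), and $Q(0)=\alpha\pi$. Extend $Q$ to $\rho=\pm1$ by continuity.

*Case 1: $J$ is not symmetric.* If its endpoints are $l<u$, then $Q'(0)=\varphi(v)(\varphi(l)-\varphi(u))\ne0$. So $Q(\rho)>\alpha\pi$ for some arbitrarily small $\rho$, and statement 1 fails.

For symmetric $J$, we may replace $g_\rho$ in $Q$ by $\bar g_\rho(x)=(g_\rho(x)+g_\rho(-x))/2$. Differentiation shows that $\bar g_\rho'(x)$ has the sign of $-v$ whenever $x>0$ and $\rho\ne0$.

*Case 2: $J$ is symmetric and $\pi\ge1/2$.* Then $\bar g_\rho$ is nonincreasing in $|x|$, while $\mathbf 1\{x\notin J\}$ is nondecreasing in $|x|$. Their covariance is nonpositive, so $Q(\rho)\le\alpha\pi$. Theorem 1 gives statement 1, with equality at $\rho=0$.

*Case 3: $J$ is symmetric and $\pi<1/2$.* For $0<|\rho|<1$, the function $\bar g_\rho$ is strictly increasing in $|x|$. Hence $Q(\rho)>\alpha\pi$, and statement 1 fails. Also, $v<0$ implies $\bar g_\rho\le1/2$, so $Q(\rho)\le\min\{\pi,\alpha/2\}$. Equality holds at $\rho=1$. Dividing by $\pi$ gives the stated worst case. ∎

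### B.4 Proof of Theorem 3

Theorem 2 covers $d=1$, so let $d\ge2$. Let $h$ be as in Lemma 1 and let $\sigma$ be the uniform probability on the unit sphere. Define

$$S(s)=P(E\mid\|X\|=s)=\int\Phi(h(s\omega))\,d\sigma(\omega),\qquad a=\Phi^{-1}(7/8).$$

By concavity,

$$\pi\le\mathbb E\,\Phi(h(0)+\nabla h(0)'X)=\Phi\left(\frac{h(0)}{\sqrt{1+\|\nabla h(0)\|^2}}\right),$$

and therefore $h(0)\ge a$. Lemma 2 below shows that $S'(s)\le0$ whenever $S(s)\ge7/8$. The locally Lipschitz function $\max\{S,7/8\}$ is thus nonincreasing.

It suffices to prove

$$\mathbb E[(S(\|X\|)-\pi)\mathbf 1\{\|X\|>r\}]\le0.$$

This is clear if $S\le\pi$ on $(r,\infty)$. Otherwise $S(s_1)>\pi\ge7/8$ for some $s_1>r$. Monotonicity then gives $S>\pi$ on $[0,r]$, and the inequality follows from $\mathbb E\,S(\|X\|)=\pi$. ∎

**Lemma 2.** *Let $d\ge2$, and let $h$ be smooth and concave with $h(0)\ge a$. If $s>0$ and $S(s)\ge7/8$, then $S'(s)\le0$.*

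*Proof.* On the unit sphere, put

$$u(\omega)=h(s\omega),\qquad q(\omega)=-s\,\omega'\nabla h(s\omega),\qquad m(y)=\sigma(u<y).$$

Since $sS'(s)=-\int\varphi(u)q\,d\sigma$, we must show that this integral is nonnegative. Concavity gives

$$q(\omega)\ge h(0)-u(\omega),\qquad q(\omega)+q(-\omega)\ge0,\qquad u(\omega)+u(-\omega)\le2h(0).\tag{3}$$

Moreover, $1/8\ge1-S(s)\ge m(0)/2$, so $m(0)\le1/4$.

*Step 1: Opposite directions.* Define

$$\psi(y)=(\varphi(y)-\varphi(a))\mathbf 1\{-a<y<0\},\qquad\tau=\frac{\varphi(a)}{ea}.$$

For $y\ge a$,

$$(y-a)\varphi(y)\le\varphi(a)(y-a)e^{-a(y-a)}\le\tau.\tag{4}$$

Fix $\omega$ and write $u_\pm=u(\pm\omega)$ and $q_\pm=q(\pm\omega)$. We claim that

$$\sum_\pm\varphi(u_\pm)q_\pm\ \ge\ \sum_\pm\big[\psi(u_\pm)q_\pm-\tau\mathbf 1\{u_\pm<-a\}\big].\tag{5}$$

If both $q_+$ and $q_-$ are nonnegative, this follows from $\psi\le\varphi$. Otherwise, say $q_+<0$. By (3),

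$$u_+>h(0)\ge a,\qquad u_-<u_+,\qquad |q_+|\le\min\{q_-,\,u_+-a\}.$$

In particular, $\psi(u_+)=0$. There are three cases.

* If $u_-\ge0$, then $\varphi(u_-)\ge\varphi(u_+)$. The left side of (5) is nonnegative and the right side is zero.
* If $-a\le u_-<0$, then $\varphi(u_-)=\psi(u_-)+\varphi(a)\ge\psi(u_-)+\varphi(u_+)$. The left side is at least $\psi(u_-)q_-$.
* If $u_-<-a$, the left side is at least $-\varphi(u_+)(u_+-a)$, which is at least $-\tau$ by (4).

This proves (5). Integrating it yields

$$\int\varphi(u)q\,d\sigma\ \ge\ \int\psi(u)q\,d\sigma-\tau\,m(-a).\tag{6}$$

By (3), $q>0$ wherever $\psi(u)>0$. So we are done if $m(-a)=0$. Assume from now on that $m(-a)>0$.

*Step 2: Radial and tangential derivatives.* Let $H(t)=\sigma(\omega_1>t)$ and $f=-H'$, so that $f(t)$ is proportional to $(1-t^2)^{(d-3)/2}$. For $y\in(-a,0)$, we have $0<m(y)\le1/4$. Define $t_y\in(0,1)$ by $H(t_y)=m(y)$.

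Take $\omega$ with $u(\omega)=y$, and set $p=-s\nabla h(s\omega)$. Then $p'\omega=q(\omega)>0$. Put $t=p'\omega/\|p\|\in(0,1]$. Concavity gives

$$u(z)\le y-p'(z-\omega)\qquad\text{for every unit vector }z.$$

Hence the cap $\{z:p'z/\|p\|>t\}$ lies inside $\{u<y\}$. It follows that $H(t)\le m(y)$, that is, $t\ge t_y$. The gradient of $u$ along the sphere has norm $\|\nabla_\sigma u(\omega)\|=\|p\|\sqrt{1-t^2}$. Since $q(\omega)=\|p\|t$,

$$q(\omega)\ \ge\ \frac{t_y}{\sqrt{1-t_y^2}}\,\|\nabla_\sigma u(\omega)\|.\tag{7}$$

*Step 3: Isoperimetry.* Normalize boundary measures by the total area of the sphere. A cap of measure $H(t_y)$ has boundary measure $f(t_y)\sqrt{1-t_y^2}$. By Sard's theorem, $\{u<y\}$ has smooth boundary $\{u=y\}$ for almost every $y$. Spherical isoperimetry shows that its boundary measure is at least that of the cap. The coarea formula and (7) therefore give

$$\int\psi(u)q\,d\sigma\ \ge\ \int_{-a}^0\psi(y)\,t_yf(t_y)\,dy.\tag{8}$$

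The hazard rate $f/H$ is nondecreasing on $(0,1)$. For $d\ge3$, this holds because $f$ is log-concave. For $d=2$, it follows from $H(\cos\theta)/f(\cos\theta)=\theta\sin\theta$. Consequently,

$$\frac{t_yf(t_y)}{H(t_y)}\ge\int_0^{t_y}\frac{f(t)}{H(t)}\,dt=\log\frac1{2m(y)}\ge\log2,$$

and so $t_yf(t_y)\ge m(-a)\log2$. Since $\int_{-a}^0\psi(y)\,dy=3/8-a\varphi(a)$, inequalities (6) and (8) imply

$$\int\varphi(u)q\,d\sigma\ \ge\ m(-a)\left[\Big(\frac38-a\varphi(a)\Big)\log2-\frac{\varphi(a)}{ea}\right].$$

We have $1.150<a<1.151$ and $\varphi(a)<0.206$. The first term in brackets exceeds $0.095$, and the subtracted term is less than $0.066$. The right side is therefore positive. ∎

### B.5 Proof of Proposition 1

Let $E_0=E$ and $E_j=E_{j-1}\cap\{|T_j|\le c_j\}$. The event $E_{j-1}$ is the passing event of a convex pre-test based on $(W,T_1,\dots,T_{j-1})$. Suppose inductively that $P(E_{j-1})\ge\pi\prod_{i<j}p_i$. This is at least $1/2$, so Theorem 2 with $X=T_j$ gives $P(E_j)\ge p_jP(E_{j-1})$. Hence $P(E_d)\ge\pi\prod_jp_j$. ∎

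### B.6 Proof of Proposition 2

Write $X$ as a linear function and $W$ as an affine function of one standard normal vector in $\mathbb R^k$. Let $A$ and $B$ be the sets of its values for which $W\in C$ and $X\in K$, respectively. Both are closed and convex, and $B=-B$.

Use this symmetry, the bound $\mathbf 1_A+\mathbf 1_{-A}\le1+\mathbf 1_{A\cap(-A)}$, and Royen's inequality for $B$ and $A\cap(-A)$. We obtain

$$2\gamma_k(A\setminus B)\le\alpha+\gamma_k\big((A\cap(-A))\setminus B\big)\le\alpha+\alpha\,\gamma_k(A\cap(-A))\le\alpha(1+\pi).$$

Dividing by $2\pi$ completes the proof. ∎

## Appendix C. Proofs for Additional Results

### C.1 Proof of Proposition 3

Let $\pi_{n,P}=\Pr(W\in C)$. Apply Assumption 2 to the convex sets $\mathbb R^d\times C$ and $\{x:\|x\|\le r\}\times C$. Uniformly over $\mathcal P$,

$$P(E_n)=\pi_{n,P}+o(1),\qquad P(\|X_n\|\le r,\,E_n)=\Pr(\|X\|\le r,\,W\in C)+o(1).$$

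If $d=1$, Theorem 2 bounds the last Gaussian probability below by

$$\pi_{n,P}-\alpha\max\{\pi_{n,P},1/2\}=(1-\alpha)\pi_{n,P}+o(1).$$

If $d\ge2$, then $\pi_{n,P}\ge7/8$ for all $P$ and all large $n$, and Theorem 3 bounds it below by $(1-\alpha)\pi_{n,P}$. The result follows on dividing by $P(E_n)$, which is eventually bounded away from zero. ∎

### C.2 Proof of Proposition 4

Let $c=\Phi^{-1}(1-\alpha/2)$. Take independent standard normal $W_1$ and $X$, and set $W_2=X-\kappa-c$. The null hypothesis holds, and $W_2<-\kappa$ exactly when $X<c$.

As $\kappa\to\infty$, the events $\{W_1<-\kappa\}$ and $\{W_2>\Phi^{-1}(1-\beta)\}$ have vanishing probability. Hence

$$P(E)\to\Big(1-\frac\alpha2\Big)(1-\beta)+\frac\alpha2\sqrt{1-\beta}\ >\ 1-\beta,$$

whereas $P(|X|\le c,\,E)\to(1-\alpha)(1-\beta)$. The conditional coverage therefore converges to a limit strictly below $1-\alpha$. ∎
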